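\documentclass[preprint,10pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ce}{\mathcal{C}}
\newcommand{\al}{\alpha}
\newcommand{\Za}[1]{\mathrm{Z}_{\alpha}\left(#1\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]

\begin{document}

\begin{frontmatter}

\title{Linear Multifractional Stable Motion: a short proof of the convergence
of its Haar representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamonier proved that the Haar series of the high and low frequency parts of the
field generating Linear Multifractional Stable Motion (LMSM) converge uniformly,
almost surely, at explicit rates. We give a short and self-contained proof of both
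results, which uses no Abel transform and no maximal inequality. For the high
frequency part, the Cauchy--Schwarz inequality bounds each level of the series by
the quadratic variation of the driving L\'evy process. This also removes the
logarithmic factor from the known rate, and the resulting rate is optimal. For the
low frequency part, a Laplace transform separates the two parameters of the field
from the random coefficients.
\end{abstract}

\begin{keyword}
Linear Multifractional Stable Motion \sep Haar system \sep Rate of convergence
\sep Quadratic variation \sep Laplace transform.
\MSC[2020] 60G22 \sep 60G52 \sep 41A58
\end{keyword}

\end{frontmatter}

\section{Introduction and main results}

Linear Fractional Stable Motion is a standard heavy-tailed counterpart of
Fractional Brownian Motion \citep{SamTaq}. By letting its Hurst parameter vary with
time, Stoev and Taqqu \citep{ST04,ST05} obtained Linear Multifractional Stable
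Motion (LMSM), a model for signals which have large bursts and a changing
roughness. Hamonier \citep{Ham} expanded LMSM in the Haar basis and bounded the
almost sure uniform error of the truncated expansion. Our purpose is to give a
simpler proof of his two theorems.

The following notation is used throughout.
\begin{enumerate}
\item The index $\al\in(1,2)$ is fixed, and $\N=\{1,2,\ldots\}$. The variable $u$
ranges over $[0,1]$ and the variable $v$ over $(1/\al,1)$. We always write
$\beta:=v-1/\al$, so that
\[
0<\beta<1-1/\al<1/2 .
\]
\item For $1/\al<a<b<1$, we let $\ce$ be the Banach space of continuous real
functions on $[0,1]\times[a,b]$, and $\|\cdot\|_\ce$ its supremum norm. The norm of
$L^p(\Omega)$ is written $\|\cdot\|_p$.
\item $\Za{ds}$ is an independently scattered symmetric $\al$-stable random measure
on $\R$ with Lebesgue control measure, and $\Za{t}$ is the associated c\`adl\`ag
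L\'evy process, with $\Za{0}=0$. For $f\in L^\al(\R)$ and $1\le p<\al$ one has
\citep[Chapters 1 and 3]{SamTaq}
\begin{equation}\label{eq:stable}
\E\, e^{i\int f(s)\Za{ds}}=e^{-\|f\|_{L^\al}^\al},
\qquad
\Big\|\int f(s)\,\Za{ds}\Big\|_p=m_p\|f\|_{L^\al},
\end{equation}
where $m_p:=\|\Za{1}\|_p$ is finite.
\end{enumerate}
Put $x_+:=\max(x,0)$ and $f_{u,v}(s):=(u-s)_+^\beta-(-s)_+^\beta$. The LMSM with
Hurst function $H(\cdot)$ is $Y(t):=X(t,H(t))$, where
$X=\widetilde X_1+\widetilde X_2$ is the sum of the high and low frequency parts
\[
\widetilde X_1(u,v):=\int_0^1 f_{u,v}(s)\,\Za{ds},
\qquad
\widetilde X_2(u,v):=\int_{-\infty}^0 f_{u,v}(s)\,\Za{ds}.
\]

Haar expansions of fractional Gaussian processes were studied in \citep{AL,Lif},
and $X$ was expanded in Daubechies wavelets in \citep{AH14}. The expansion of
\citep{Ham} has the advantage of being explicit, which makes it usable for
simulation. To state it, let $h:=\one_{[0,1/2)}-\one_{[1/2,1)}$ and
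\begin{equation}\label{eq:theta}
\theta(x,v):=\int_\R (x-s)_+^\beta h(s)\,ds
=\int_0^{1/2}\big\{(x-s)_+^\beta-(x-s-\tfrac12)_+^\beta\big\}\,ds .
\end{equation}
For $(j,k)\in\Z^2$, let $\Delta_{j,k}:=\Za{2^{-j}(k+1)}-\Za{2^{-j}k}$ and
\begin{equation}\label{eq:zeta}
\zeta_{j,k}:=2^{j/\al}\big(\Delta_{j+1,2k}-\Delta_{j+1,2k+1}\big)
=2^{j/\al}\int_\R h(2^js-k)\,\Za{ds}.
\end{equation}
The partial sums of order $J\in\N$ are the continuous random functions
\begin{align}
X_1^J(u,v)&:=\frac{u^{1+\beta}}{1+\beta}\,\Za{1}
+\sum_{j=0}^{J-1}2^{-jv}\sum_{k=0}^{2^j-1}\zeta_{j,k}\,\theta(2^ju-k,v),
\label{eq:X1}\\
X_2^J(u,v)&:=\sum_{j=1-J}^{J-1}2^{-jv}\sum_{k=1}^{2^{J-|j|}}
\zeta_{j,-k}\big(\theta(2^ju+k,v)-\theta(k,v)\big).
\label{eq:X2}
\end{align}
We prove the following two theorems.

\begin{thm}\label{thm:high}
There is an event of probability $1$ on which, for all $1/\al<a<b<1$, the sequence
$(X_1^J)_{J\in\N}$ converges in $\ce$ to a limit $X_1$, and
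\begin{equation}\label{eq:rate1}
\|X_1-X_1^J\|_\ce=\mathcal O\big(2^{-J(a-1/\al)}\big).
\end{equation}
The field $X_1$ is a modification of $\widetilde X_1$.
\end{thm}

\begin{thm}\label{thm:low}
There is an event of probability $1$ on which, for all $1/\al<a<b<1$, the sequence
$(X_2^J)_{J\in\N}$ converges in $\ce$ to a limit $X_2$, and, for every $\eta>0$,
\begin{equation}\label{eq:rate2}
\|X_2-X_2^J\|_\ce=\mathcal O\big(2^{-J(1-b)}J^{1/\al+\eta}\big).
\end{equation}
The field $X_2$ is a modification of $\widetilde X_2$.
\end{thm}

Theorem~\ref{thm:low} is \citep[Theorem 1.2]{Ham}. Theorem~\ref{thm:high} sharpens
\citep[Theorem 1.1]{Ham}, where the rate has an extra factor $J^{2/\al+\eta}$.

The obstacle in both theorems is that $\theta(x,v)$ decays only like $x^{\beta-1}$,
which is not summable. In \citep{Ham} this is handled by Abel transforms. That
method requires decay estimates for $\theta$, for its finite difference and for
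their derivatives. It also requires uniform bounds on the partial sums of the
$\zeta_{j,k}$, which are drawn from Khintchine's growth theorem and from a tail
estimate for suprema of stable processes. The only later proof known to us is that
of Ayache and Hamonier \citep{AH20}, which concerns the high frequency part, in a
more general multistable setting not considered here. It combines the Abel
transform with Doob's maximal inequality, and lowers the extra factor to
$J^{1/\al+\eta}$.

We use none of these tools. For Theorem~\ref{thm:high}, it is enough to notice that
$x^{\beta-1}$ is \emph{square} summable, and that the squares of the coefficients
of one level are controlled by the quadratic variation of $\mathrm Z_\al$. For
Theorem~\ref{thm:low}, we notice that (\ref{eq:X2}) involves $\theta(\cdot,v)$ only
on $[1,\infty)$, where it is a Laplace transform. Inside that integral, $u$ and $v$
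occur in a deterministic factor only, so the supremum over them can be taken before
any probabilistic estimate.

Several ingredients have earlier sources. The almost sure convergence of quadratic
variations along nested partitions is classical (see \citep{HM}); we include a
first moment proof of the case we need. A bound of order $2^{j/\al}$ for individual
Daubechies coefficients was used in \citep{AH17} to remove a logarithm from the
modulus of continuity of LMSM, and Proposition~\ref{prop:energy} is an $\ell^2$
analogue of it. Writing a power kernel as a mixture of exponentials is the idea
behind the Markovian representations of Fractional Brownian Motion \citep{CC,Mur}.
The use of moments of order close to $\al$ to obtain the factor $J^{1/\al+\eta}$ is
as in \citep{AH20}.

Theorem~\ref{thm:high} is proved in Section~\ref{sec:high} and
Theorem~\ref{thm:low} in Section~\ref{sec:low}. Section~\ref{sec:opt}, which is not
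needed for either proof, shows that (\ref{eq:rate1}) cannot be improved.

\section{Proof of Theorem~\ref{thm:high}}\label{sec:high}

We first bound the two factors that the Cauchy--Schwarz inequality will produce.

\begin{lemma}\label{lem:l2}
For all $x\in\R$ and $v\in(1/\al,1)$,
\[
\sum_{k\in\Z}\theta(x-k,v)^2\le c_0:=2+\sum_{n\ge1}n^{-2/\al}<\infty .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:l2}]
By (\ref{eq:theta}), $0\le\theta(y,v)\le y_+^\beta-(y-1)_+^\beta$. The right-hand
side vanishes for $y\le0$ and never exceeds $1$. For $y>n+1$ with $n\in\N$, the
mean value theorem bounds it by $n^{\beta-1}\le n^{-1/\al}$. Since each interval
$(n,n+1]$, $n\in\Z$, contains exactly one of the points $x-k$, the lemma follows.
\end{proof}

\begin{Prop}\label{prop:energy}
Almost surely,
\[
V:=\sup_{j\ge0}\ 2^{-2j/\al}\sum_{k=0}^{2^j-1}\zeta_{j,k}^2<\infty .
\]
\end{Prop}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
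Let $Q_j:=\sum_{k=0}^{2^j-1}\Delta_{j,k}^2$. By (\ref{eq:zeta}) and the inequality
$(x-y)^2\le2x^2+2y^2$, we have $V\le2\sup_jQ_j$. Squaring the identity
$\Delta_{j,k}=\Delta_{j+1,2k}+\Delta_{j+1,2k+1}$ gives
\[
Q_j-Q_{j+1}=2\sum_{k=0}^{2^j-1}\Delta_{j+1,2k}\,\Delta_{j+1,2k+1}.
\]
The two factors of each product are independent, and each has first absolute moment
$m_12^{-(j+1)/\al}$ by (\ref{eq:stable}). Hence
\[
\E|Q_j-Q_{j+1}|\le m_1^2\,2^{-(j+1)(2/\al-1)}.
\]
This is summable because $\al<2$. Thus $\sum_j|Q_j-Q_{j+1}|$ is almost surely
finite, and so is $\sup_jQ_j$.
\end{proof}

The next lemma identifies the limits in both theorems.

\begin{lemma}\label{lem:limit}
Fix $\ell\in\{1,2\}$ and $(u,v)$. If $X_\ell^J(u,v)$ converges almost surely, then
its limit equals $\widetilde X_\ell(u,v)$ almost surely.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Let $g:=f_{u,v}\one_{[0,1)}$ if $\ell=1$, and $g:=f_{u,v}\one_{(-\infty,0)}$ if
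$\ell=2$. This function is bounded and is $\mathcal O(|s|^{\beta-1})$ at infinity,
so $g\in L^\al\cap L^2$. A change of variable gives
\[
2^j\int_\R f_{u,v}(s)\,h(2^js-k)\,ds
=2^{-j\beta}\big(\theta(2^ju-k,v)-\theta(-k,v)\big).
\]
Therefore $X_\ell^J(u,v)=\int g_J(s)\,\Za{ds}$, where the $g_J$ are partial sums of
the expansion of $g$ in the orthonormal Haar basis of $L^2(0,1)$, respectively of
$L^2(-\infty,0)$. Their index sets increase and exhaust the basis, so $g_J\to g$ in
$L^2$. By (\ref{eq:stable}) and dominated convergence,
\[
e^{-\|g_J-g_{J'}\|_{L^\al}^\al}
=\E\cos\big(X_\ell^J(u,v)-X_\ell^{J'}(u,v)\big)\longrightarrow1
\qquad(J,J'\to\infty).
\]
So $(g_J)$ also converges in $L^\al$, necessarily to $g$. By (\ref{eq:stable})
again, $X_\ell^J(u,v)\to\widetilde X_\ell(u,v)$ in $L^1(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
We work on the event $\{V<\infty\}$. By (\ref{eq:X1}), the Cauchy--Schwarz
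inequality and Lemma~\ref{lem:l2}, for all $j\in\N$ and all $(u,v)$,
\begin{align*}
\big|X_1^{j+1}(u,v)-X_1^j(u,v)\big|
&=2^{-jv}\Big|\sum_{k=0}^{2^j-1}\zeta_{j,k}\,\theta(2^ju-k,v)\Big|\\
&\le\sqrt{c_0V}\;2^{-j(v-1/\al)} .
\end{align*}
Hence $\|X_1^{j+1}-X_1^j\|_\ce\le\sqrt{c_0V}\,2^{-j(a-1/\al)}$. Summing over
$j\ge J$ gives the convergence in $\ce$ and (\ref{eq:rate1}).
Lemma~\ref{lem:limit} identifies the limit.
\end{proof}

\section{Proof of Theorem~\ref{thm:low}}\label{sec:low}

We begin by writing $\theta$ as a Laplace transform. For $k\in\N$ and $t>0$, set
\[
\varphi_k(t):=\Big(\int_{(k-1)/2}^{k/2}e^{-st}\,ds\Big)^2 .
\]
Set also $c_\beta:=\beta/\Gamma(1-\beta)$, which lies in $(0,1)$ because
$\Gamma\ge1$ on $(0,1]$.

\begin{lemma}\label{lem:laplace}
For all $k\in\N$, $y\ge0$ and $v\in(1/\al,1)$,
\begin{equation}\label{eq:laplace}
\theta(k+y,v)=c_\beta\int_0^\infty e^{-yt}\,\varphi_k(t)\,t^{-\beta}\,dt .
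\end{equation}
Moreover, $\varphi_k(t)\le\min\{1,(kt)^{-2}\}$ for all $t>0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:laplace}]
By (\ref{eq:theta}) and the substitution $(r,s)\mapsto(k/2-r,k/2-s)$,
\begin{align*}
\theta(k+y,v)&=\beta\int_0^{1/2}\!\!\int_0^{1/2}(k+y-r-s)^{\beta-1}\,dr\,ds\\
&=\beta\int_{(k-1)/2}^{k/2}\int_{(k-1)/2}^{k/2}(y+r+s)^{\beta-1}\,dr\,ds .
\end{align*}
Inserting $z^{\beta-1}=\Gamma(1-\beta)^{-1}\int_0^\infty e^{-zt}t^{-\beta}\,dt$ and
using Tonelli's theorem, we get (\ref{eq:laplace}). The integral defining
$\varphi_k(t)$ is at most $1$. Since $e^{-st}$ decreases in $s$, it is also at most
$k^{-1}\int_0^{k/2}e^{-st}\,ds\le(kt)^{-1}$.
\end{proof}

This formula bounds a dyadic block of the series by a random variable which depends
on neither $u$ nor $v$.

\begin{Prop}\label{prop:block}
Let $\delta>0$, $j\in\Z$, $K\in\N$ and $I\subset\{K,\ldots,2K\}$. There is a random
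variable $M\ge0$, with $\|M\|_p\le2m_p(2+1/\delta)$ for every $p\in[1,\al)$, such
that for all $u\in[0,1]$ and $1/\al+\delta\le v<1$,
\begin{equation}\label{eq:block}
\Big|\sum_{k\in I}\zeta_{j,-k}\big(\theta(2^ju+k,v)-\theta(k,v)\big)\Big|
\le K^{v-1}\min\{1,2^j/K\}\,M .
\end{equation}
\end{Prop}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Put $N(t):=K^{-1/\al}\sum_{k\in I}\zeta_{j,-k}\,\varphi_k(t/K)$. By
(\ref{eq:laplace}), in which we replace $t$ by $t/K$, the sum in (\ref{eq:block})
equals
\[
-c_\beta\,K^{v-1}\int_0^\infty\big(1-e^{-2^jut/K}\big)\,t^{-\beta}\,N(t)\,dt .
\]
Now $0\le1-e^{-2^jut/K}\le\min\{1,2^j/K\}\max\{1,t\}$ and $\delta\le\beta<1/2$.
Hence (\ref{eq:block}) holds with
\[
M:=\int_0^1t^{-1/2}\,|N(t)|\,dt+\int_1^\infty t^{1-\delta}\,|N(t)|\,dt .
\]
The functions $2^{j/\al}h(2^j\cdot+k)$, $k\in I$, have disjoint supports and norm
$1$ in $L^\al$. The set $I$ has at most $2K$ elements, all at least $K$. So
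(\ref{eq:stable}), (\ref{eq:zeta}) and Lemma~\ref{lem:laplace} give
\[
\|N(t)\|_p=m_p\Big(\frac1K\sum_{k\in I}\varphi_k(t/K)^\al\Big)^{1/\al}
\le2m_p\min\{1,t^{-2}\}.
\]
Minkowski's integral inequality then yields $\|M\|_p\le2m_p(2+1/\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Fix $\delta>0$, and let $1/\al+\delta\le v<1$. When $J$ is replaced by $J+1$ in
(\ref{eq:X2}), each level $j$ with $|j|\le J$ gains one block of indices $k$. With
$K:=2^{J-|j|}$, this block is $\{K+1,\ldots,2K\}$ if $|j|<J$, and
$\{1,2\}=\{K,2K\}$ if $|j|=J$. Let $M_{J,j}$ be the random variable which
Proposition~\ref{prop:block} attaches to it. The deterministic factor in front of
$M_{J,j}$ is
\[
2^{-jv}K^{v-1}\min\{1,2^j/K\}\le
\begin{cases}
2^{-jv}K^{v-1}=2^{-J(1-v)}\,2^{-j(2v-1)}, & j\ge0,\\[2pt]
2^{j(1-v)}K^{v-2}=2^{-J(1-v)}\,2^{-(J+j)}, & j<0 .
\end{cases}
\]
Since $2v-1>2/\al-1$, it follows that
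\begin{equation}\label{eq:step}
\big|X_2^{J+1}(u,v)-X_2^J(u,v)\big|\le2^{-J(1-v)}\,W_J ,
\end{equation}
where
\[
W_J:=\sum_{j=0}^J2^{-j(2/\al-1)}M_{J,j}+\sum_{j=-J}^{-1}2^{-(J+j)}M_{J,j}.
\]
The weights in $W_J$ come from two convergent geometric series, so
$\sup_J\|W_J\|_p<\infty$ for every $p\in[1,\al)$. Given $\eta>0$, put
$\gamma:=1/\al+\eta$ and choose such a $p$ with $p\gamma>1$. Then
$\E\sum_J(J^{-\gamma}W_J)^p<\infty$, and therefore $W_J=\mathcal O(J^\gamma)$
almost surely.

We now work on the event of probability $1$ where this holds for all rational
$\delta>0$ and all rational, hence all real, $\eta>0$. Given $a$ and $b$, take a
rational $\delta\in(0,a-1/\al]$. By (\ref{eq:step}) and the inequality
$J+n\le J(1+n)$, there is a finite random $C$, not depending on $J$, such that
\[
\sum_{n\ge0}\big\|X_2^{J+n+1}-X_2^{J+n}\big\|_\ce
\le C\,2^{-J(1-b)}J^{\gamma}\sum_{n\ge0}2^{-n(1-b)}(1+n)^{\gamma}.
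\]
The last series is finite, which proves the convergence in $\ce$ and
(\ref{eq:rate2}). Lemma~\ref{lem:limit} identifies the limit.
\end{proof}

\section{Optimality of the rate in Theorem~\ref{thm:high}}\label{sec:opt}

\begin{Prop}\label{prop:opt}
Almost surely, $\limsup_{J\to\infty}2^{J(a-1/\al)}\|X_1-X_1^J\|_\ce>0$.
\end{Prop}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
Take $v=a$ and write $\theta(x)$ for $\theta(x,a)$. Let
$F_j(x):=\sum_{k=0}^{2^j-1}\zeta_{j,k}\theta(x-k)$, and let $l$ be an index $k$ at
which $|\zeta_{j,k}|$ is largest in this sum. Then
\[
F_j(l+\tfrac12)-F_j(l)=\zeta_{j,l}\,\theta(\tfrac12)
-\sum_{n=1}^{l}\zeta_{j,l-n}\big(\theta(n)-\theta(n+\tfrac12)\big).
\]
By (\ref{eq:laplace}), $\theta$ is positive and decreasing on $[1,\infty)$, so the
last sum has modulus at most $|\zeta_{j,l}|\,\theta(1)$. By (\ref{eq:theta}),
\[
\kappa:=\theta(\tfrac12)-\theta(1)=\frac{3\cdot2^{-1-\beta}-1}{1+\beta},
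\]
which is positive because $\beta<1/2$. Since
$(X_1^{j+1}-X_1^j)(u,a)=2^{-ja}F_j(2^ju)$, we obtain
\[
2^{j(a-1/\al)}\|X_1^{j+1}-X_1^j\|_\ce
\ge\frac\kappa2\max_{0\le k<2^j}\big|\Delta_{j+1,2k}-\Delta_{j+1,2k+1}\big| .
\]
The L\'evy measure of $\mathrm Z_\al$ is infinite, so almost surely its path jumps
at some $\tau\in(0,1)$. For the index $k$ with $2^{-j}k<\tau\le2^{-j}(k+1)$, the
c\`adl\`ag property shows that $|\Delta_{j+1,2k}-\Delta_{j+1,2k+1}|$ tends to the
modulus of this jump as $j\to\infty$. The left-hand side thus has a positive lower
limit, and the triangle inequality finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH14}
A.~Ayache, J.~Hamonier, Linear multifractional stable motion: fine path properties,
Rev. Mat. Iberoam. 30 (2014) 1301--1354.

\bibitem{AH17}
A.~Ayache, J.~Hamonier, Behaviour of linear multifractional stable motion:
membership of a critical H\"older space, arXiv:1608.04752 (2016).

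\bibitem{AH20}
A.~Ayache, J.~Hamonier, Wavelet series representation for multifractional
multistable Riemann--Liouville process, arXiv:2004.05874 (2020).

\bibitem{AL}
A.~Ayache, W.~Linde, Series representations of fractional Gaussian processes by
trigonometric and Haar systems, Electron. J. Probab. 14 (2009) 2691--2719.

\bibitem{CC}
P.~Carmona, L.~Coutin, Fractional Brownian motion and the Markov property,
Electron. Commun. Probab. 3 (1998) 95--107.

\bibitem{Ham}
J.~Hamonier, Linear Multifractional Stable Motion: representation via Haar basis,
Stochastic Process. Appl. 125 (2015). Theorem numbers refer to arXiv:1405.5783.

\bibitem{HM}
W.~N.~Hudson, J.~D.~Mason, Variational sums for additive processes,
Proc. Amer. Math. Soc. 55 (1976) 395--399.

\bibitem{Lif}
M.~A.~Lifshits, On Haar expansion of Riemann--Liouville process in a critical case,
arXiv:0910.2177 (2009).

\bibitem{Mur}
A.~A.~Muravlev, Representation of a fractional Brownian motion in terms of an
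infinite-dimensional Ornstein--Uhlenbeck process, Russian Math. Surveys 66 (2011)
439--441.

\bibitem{SamTaq}
G.~Samorodnitsky, M.~S.~Taqqu, Stable Non-Gaussian Random Processes,
Chapman \& Hall, New York, 1994.

\bibitem{ST04}
S.~Stoev, M.~S.~Taqqu, Stochastic properties of the linear multifractional stable
motion, Adv. in Appl. Probab. 36 (2004) 1085--1115.

\bibitem{ST05}
S.~Stoev, M.~S.~Taqqu, Path properties of the linear multifractional stable motion,
Fractals 13 (2005) 157--178.

\end{thebibliography}

\end{document}
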